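\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\RP}{\R P^2_q}
\newcommand{\lra}{\longrightarrow}

\title{\bf QUANTUM REAL PROJECTIVE SPACE\\ FROM A VACUUM VECTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short self-contained proof of the Hajac--Matthes--Szyma\'nski classification of the irreducible representations of quantum real projective space $\RP$, and of their computation of its $K$-groups. One norm estimate produces a vacuum vector, and one sum-of-squares identity determines its state. We also reprove their description of the quantum disc as a non-Galois quotient of the equator Podle\'s sphere, using three $2\times2$ matrices.

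\section{Introduction}

The real projective plane is a closed disc with opposite boundary points identified. Its continuous functions are therefore the functions on the disc whose boundary values are even, and they fit into an exact sequence
\begin{equation}\label{classical}
0\lra C_0(\R^2)\lra C(\R P^2)\lra C(S^1)\lra 0 .
\end{equation}
The boundary of the disc winds twice around the circle in (\ref{classical}), which accounts for the torsion in $K$-theory. After deformation, functions on the disc become Toeplitz operators, the functions on $\RP$ become those with even symbol, and the winding number becomes a Fredholm index. The real work lies in showing that this operator model misses no representation. The purpose of this note is to do that work in a few lines.

The space $\RP$ was introduced in \cite{h96} as the antipodal quotient of the equator sphere of Podle\'s \cite{p87}. Hajac, Matthes and Szyma\'nski classified its representations and deduced its $K$-groups in \cite[Theorems 4.5 and 4.8]{hms}. They find the whole spectrum of a generator by means of approximate eigenvectors, build an orthonormal basis of eigenvectors, and compute the action of each generator on it. That argument is outlined again in \cite{hms2} and is carried over to weighted projective spaces in \cite{b12}. Another route goes through the identification of $C(\RP)$ with a graph algebra \cite{hs02}. Once the isomorphism is established, the general $K$-theory formula for graph algebras gives the $K$-groups \cite{hms2}. Graph presentations have also been used to list irreducible representations of quantum spaces \cite{b26}. The proof below needs no approximate eigenvectors, no construction of a basis, no graph algebras, and no classification of the representations of the sphere.

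Several ingredients are borrowed. That a vacuum vector determines a cyclic representation is the standard principle behind Fock representations (see, e.g., \cite{jsw95}). Vacuum vectors are used for quantum spheres in \cite{hl04,dl21}. The closest precedent known to us for Lemma~\ref{vacuum} is \cite[Lemma 5]{dl21}, which shows that a bounded non-unitary solution of the quantum-sphere relations has a kernel. It concerns the generator $B$ of the sphere, which is not available in a representation of $\RP$. Comparing generators with shifts modulo compact operators goes back at least to \cite{s91}, and the Toeplitz picture of quantum surfaces can be found in \cite{dw20}. The use of the six-term sequence is as in \cite{hms}. None of the theorems is new. Our contribution is the short route to them through (\ref{squares}) and (\ref{decay}).

Section~2 fixes the notation for the quantum sphere. In Section~3 we prove the disc theorem \cite[Theorem 3.2]{hms}, so that all three theorems of that paper are covered. Section~4, which is independent of Section~3, contains the main results: the classification of representations, the identification of $C(\RP)$, and its $K$-groups.

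Throughout, $q$ is real, $0<|q|<1$, and $s:=q^4$. Algebras are complex, and representations are unital. We write $\cO(X)$ for the polynomial algebra of a quantum space $X$ and $C(X)$ for its $C^*$-algebra. A $*$-representation is allowed a priori to act by unbounded operators on a dense invariant subspace of a Hilbert space. Besides elementary spectral theory, we use only textbook facts, which are stated where they are needed.

\section{Quantum sphere}

\begin{definition}[\cite{p87}]
The algebra $\cO(S^2_q)$ of the equator quantum sphere (denoted by $S^2_{q\infty}$ in \cite{hms}) is the unital $*$-algebra with generators $A,B$ and relations
\begin{equation}\label{sphere}
A^*=A,\qquad BA=q^2AB,\qquad B^*B=1-A^2,\qquad BB^*=1-sA^2 .
\end{equation}
Its enveloping $C^*$-algebra is $C(S^2_q)$.
\end{definition}

The enveloping algebra exists because $A^2+B^*B=1$ makes $A$ and $B$ contractions in every $*$-representation. All $*$-automorphisms and bounded $*$-representations of $\cO(S^2_q)$ extend to it. The relations let us move $A$ past $B$ and $B^*$, and remove any adjacent pair $B^*B$ or $BB^*$. Hence
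\begin{equation}\label{span}
\text{the monomials $A^kB^l$, $k,l\in\N$, and their adjoints span $\cO(S^2_q)$.}
\end{equation}
We shall not need their linear independence.

Let $\{e_k\}_{k\in\N}$ be the standard basis of $\ell^2(\N)$, and put $e_{-1}:=0$. The operators
\begin{equation}\label{piplus}
\pi_+(A)e_k=q^{2k}e_k,\qquad \pi_+(B)e_k=(1-s^k)^{1/2}e_{k-1}
\end{equation}
satisfy (\ref{sphere}), so they define a $*$-representation $\pi_+$. Let $\Sh e_k=e_{k+1}$ be the shift, $\cK$ the algebra of compact operators, and $u$ the identity function on $S^1$. Recall the Toeplitz extension \cite[Section 3.5]{m90}:
\begin{equation}
0\lra\cK\lra C^*(\Sh)\stackrel{\sigma}{\lra}C(S^1)\lra0,\qquad\sigma(\Sh)=u .
\end{equation}
Both $\pi_+(A)$ and $\pi_+(B)-\Sh^*$ are compact, since their weights tend to zero. Thus $\pi_+$ takes values in $C^*(\Sh)$, and
\begin{equation}\label{symbol}
\sigma(\pi_+(A))=0,\qquad\sigma(\pi_+(B))=\bar u .
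\end{equation}

\section{Quantum disc}

\begin{definition}[\cite{kl93}]
The algebra $\cO(D_s)$ of the quantum disc is the unital $*$-algebra generated by $x$ subject to $x^*x-sxx^*=1-s$.
\end{definition}

In terms of $z:=1-xx^*$, this relation gives
\begin{equation}\label{z}
xx^*=1-z,\qquad x^*x=1-sz,\qquad x^*z=szx^*,\qquad zx=sxz .
\end{equation}
Let $r_1$ be the $*$-automorphism of $\cO(S^2_q)$ with $r_1(A)=-A$ and $r_1(B)=B$. The corresponding coaction of $\cO(\Z_2)$ is $\Delta_1(p)=p\otimes\delta_1+r_1(p)\otimes\delta_{-1}$, where $\delta_{\pm1}$ are the indicator functions of the two group elements.

\begin{theorem}[{\cite[Theorem 3.2]{hms}}]
\mbox{}
\begin{enumerate}
\item The assignment $x\mapsto B^*$ defines a $*$-isomorphism $\varphi$ of $\cO(D_s)$ onto the fixed-point algebra of $r_1$.
\item The canonical map
\[
\cO(S^2_q)\otimes_{\cO(D_s)}\cO(S^2_q)\lra\cO(S^2_q)\otimes\cO(\Z_2),\qquad p\otimes p'\longmapsto p\,\Delta_1(p'),
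\]
is not surjective. In particular, the extension is not Galois.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By (\ref{sphere}), $\varphi$ is a well-defined $*$-homomorphism with $r_1$-invariant image. Averaging (\ref{span}) over $\Z_2$ shows that the invariants are spanned by the elements $A^{2k}B^l=\varphi(z^kx^{*l})$ and their adjoints, so $\varphi$ is onto. Next, by (\ref{z}), the matrices
\[
\psi(A)=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
\psi(B)=\begin{pmatrix}x^*&0\\0&q^2x^*\end{pmatrix},\qquad
\psi(B^*)=\begin{pmatrix}x&0\\0&q^{-2}x\end{pmatrix}
\]
satisfy the last three relations in (\ref{sphere}) and the relation $AB^*=q^2B^*A$. They therefore define an algebra homomorphism $\psi:\cO(S^2_q)\to M_2(\cO(D_s))$, which need not preserve $*$. For every $d$, the matrix $\psi(\varphi(d))$ is diagonal with upper left entry $d$. Hence $\varphi$ is injective.

2. Here we follow \cite{hms}. The character $\chi$ with $\chi(A)=0$ and $\chi(B)=1$ satisfies $\chi\circ r_1=\chi$. So $\chi\otimes\mathrm{id}$ sends every $p\,\Delta_1(p')$ to a constant function on $\Z_2$. Consequently $1\otimes\delta_1$ is not in the image.
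\end{proof}

\section{Quantum real projective space}

The antipodal map is the $*$-automorphism $r_2$ with $r_2(A)=-A$ and $r_2(B)=-B$.

\begin{definition}[\cite{h96,hms}]
The algebras $\cO(\RP)$ and $C(\RP)$ are the fixed-point algebras of $r_2$ in $\cO(S^2_q)$ and $C(S^2_q)$, respectively.
\end{definition}

Put $P:=A^2$, $T:=AB$ and $R:=B^2$. Applying the contractive projection $\frac12(\mathrm{id}+r_2)$, we see that $\cO(\RP)$ has dense image in $C(\RP)$ and, by (\ref{span}), that
\begin{equation}\label{spanRP}
\text{the monomials $P^mR^n$, $P^mTR^n$, $m,n\in\N$, and their adjoints span $\cO(\RP)$.}
\end{equation}
We need only three identities among the generators:
\begin{gather}
P^2+(1+s)T^*T+R^*R=1,\label{squares}\\
P^n(1-P)=s^n\,T^*P^{n-1}T\qquad(n\geq1),\label{decay}\\
RR^*=(1-s^2P)(1-sP).\label{co}
\end{gather}
The first is the sphere equation inserted into itself,
\[
1=A(A^2+B^*B)A+B^*(A^2+B^*B)B,
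\]
combined with $BA=q^2T$. The other two follow from $BP=sPB$:
\[
(1-P)P^n=B^*BP^n=s^nB^*P^nB,\qquad RR^*=B(1-sP)B^*=(1-s^2P)BB^* .
\]

\begin{lemma}\label{vacuum}
Every $*$-representation $\pi$ of $\cO(\RP)$ is bounded. If $\pi(P)\neq0$, then $1$ is an eigenvalue of $\pi(P)$.
\end{lemma}

\begin{proof}
For every $\xi$ in the domain of $\pi$, identity (\ref{squares}) gives
\begin{equation}\label{norms}
\|\pi(P)\xi\|^2+(1+s)\|\pi(T)\xi\|^2+\|\pi(R)\xi\|^2=\|\xi\|^2 .
\end{equation}
So the generators and their adjoints act as contractions, and $\pi$ is bounded. We extend it to the whole Hilbert space.

Suppose that $\lambda:=\|\pi(P)\|>0$. By (\ref{decay}), every $t$ in the spectrum of $\pi(P)$ satisfies
\[
|t|^n\,|1-t|\leq s^n\lambda^{n-1}\qquad(n\geq1).
\]
Taking $n$-th roots and letting $n\to\infty$, we get $t=1$ or $|t|\leq s\lambda$. Since $\pi(P)$ is self-adjoint, its spectrum contains a point of modulus $\lambda>s\lambda$, and that point must be $1$. The rest of the spectrum lies in $[-s,s]$. Thus $1$ is an isolated point of the spectrum, hence an eigenvalue.
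\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{hms}}]\label{reps}
The algebra $\cO(\RP)$ has no unbounded $*$-representations. Its irreducible $*$-representations are, up to unitary equivalence, exactly the following:
\begin{enumerate}
\item[(i)] the characters $\rho_\theta$, $\theta\in[0,2\pi)$, with $\rho_\theta(P)=\rho_\theta(T)=0$ and $\rho_\theta(R)=e^{i\theta}$;
\item[(ii)] the restriction $\rho$ of $\pi_+$, which is given by $\rho(T)e_0=\rho(R)e_0=\rho(R)e_1=0$ and
\begin{align*}
\rho(P)e_k&=q^{4k}e_k&&(k\geq0),\\
\rho(T)e_k&=q^{2(k-1)}(1-q^{4k})^{1/2}e_{k-1}&&(k\geq1),\\
\rho(R)e_k&=(1-q^{4k})^{1/2}(1-q^{4(k-1)})^{1/2}e_{k-2}&&(k\geq2).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Boundedness is part of Lemma~\ref{vacuum}. The formulas for $\rho$ are read off from (\ref{piplus}). Let $\cA$ be the norm closure of $\rho(\cO(\RP))$. The powers $\rho(P)^n$ converge in norm to the projection $p_0$ onto $\mathbb Ce_0$, and the operators $\rho(T^*)^jp_0\,\rho(T)^k$ are non-zero multiples of the matrix units. Hence $\cK\subseteq\cA$, and $\rho$ is irreducible. By (\ref{symbol}), the characters in (i) exist and are given by
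\begin{equation}\label{factor}
\rho_\theta(a)=\sigma(\rho(a))(e^{-i\theta/2}).
\end{equation}

Now let $\pi$ be any irreducible $*$-representation. If $\pi(P)=0$, then $\pi(T)=0$ by (\ref{decay}) with $n=1$, and $\pi(R)$ is unitary by (\ref{squares}) and (\ref{co}). The image of $\pi$ is then commutative, so $\pi$ is one of the $\rho_\theta$.

If $\pi(P)\neq0$, Lemma~\ref{vacuum} provides a unit vector $\xi$ with $\pi(P)\xi=\xi$. Then (\ref{norms}) forces $\pi(T)\xi=\pi(R)\xi=0$. Each monomial in (\ref{spanRP}) is a power of $P$ or ends in $T$ or $R$. The state $\omega(a):=\langle\xi,\pi(a)\xi\rangle$ therefore equals $1$ on the powers of $P$, and vanishes on the other monomials and their adjoints. The same is true of the state defined by $\rho$ and $e_0$, so the two states coincide. Thus
\[
\|\pi(a)\xi\|^2=\omega(a^*a)=\|\rho(a)e_0\|^2\qquad\text{for all }a\in\cO(\RP).
\]
Both vectors are cyclic by irreducibility, so $\pi(a)\xi\mapsto\rho(a)e_0$ extends to a unitary intertwiner.
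\end{proof}

\begin{corollary}\label{model}
The algebra $C(\RP)$ is the enveloping $C^*$-algebra of $\cO(\RP)$, and $\rho$ maps it isomorphically onto
\[
\cA=\{a\in C^*(\Sh)\mid\sigma(a)\text{ is an even function}\}.
\]
\end{corollary}

\begin{proof}
The norm of an element of a $C^*$-algebra is attained in some irreducible representation \cite[Section 5.1]{m90}. By (\ref{factor}), $|\rho_\theta(a)|\leq\|\rho(a)\|$. So Theorem~\ref{reps} gives $\|\pi(a)\|\leq\|\rho(a)\|$ for every $*$-representation $\pi$ of $\cO(\RP)$ and every $a\in\cO(\RP)$. In particular, the norm of $a$ in $C(S^2_q)$ is at most $\|\rho(a)\|$. It is also at least $\|\pi_+(a)\|=\|\rho(a)\|$. Hence both $C(\RP)$ and the enveloping algebra are identified with $\cA$ by $\rho$. Finally, $\cA$ contains $\cK=\ker\sigma$, and (\ref{symbol}) shows that $\sigma(\cA)=C^*(u^2)$, the algebra of even functions.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{hms}}]\label{ktheory}
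We have $K_0(C(\RP))\cong\Z\oplus\Z_2$ and $K_1(C(\RP))=0$. The two summands of $K_0$ are generated by $[1]$ and by the class of the projection $\lim_nP^n$, respectively.
\end{theorem}

\begin{proof}
Corollary~\ref{model} gives the quantum counterpart of (\ref{classical}):
\[
0\lra\cK\lra\cA\stackrel{\sigma}{\lra}C^*(u^2)\lra0,\qquad C^*(u^2)\cong C(S^1).
\]
The groups $K_0(\cK)$, $K_0(C^*(u^2))$ and $K_1(C^*(u^2))$ are infinite cyclic, with generators $[p_0]$, $[1]$ and $[\bar u^2]$, while $K_1(\cK)=0$. For such an extension by compact operators, the index map sends the class of a unitary to the Fredholm index of any of its lifts \cite[Section 9.4]{rll00}. The lift $\Sh^{*2}\in\cA$ of $\bar u^2$ is surjective and has a two-dimensional kernel. So the six-term exact sequence reads
\[
0\lra K_1(\cA)\lra\Z\stackrel{2}{\lra}\Z\lra K_0(\cA)\lra\Z\lra0 .
\]
It follows that $K_1(\cA)=0$, and that $K_0(\cA)$ is an extension of $\Z$ by the group $\Z_2$ generated by $[p_0]$. This extension is split by $1\mapsto[1]$.
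\end{proof}

\begin{remark}
Since $K_0(C^*(\Sh))\cong\Z$, Theorem~\ref{ktheory} also shows, as in \cite{hms}, that $C(\RP)$ is not isomorphic to the Toeplitz algebra. Corollary~\ref{model} shows that it does not depend on $q$, in agreement with \cite{hs02}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{b26} A.~Brothier, \emph{A new perspective on spectra of quantum spaces}, arXiv:2605.15861.

\bibitem{b12} T.~Brzezi\'nski, \emph{Circle actions on a quantum Seifert manifold}, arXiv:1203.6801.

\bibitem{dl21} F.~D'Andrea, G.~Landi, \emph{On irreducible representations of a class of quantum spheres}, arXiv:2101.05497.

\bibitem{dw20} F.~D\'iaz Garc\'ia, E.~Wagner, \emph{A spectral triple for noncommutative compact surfaces}, arXiv:2002.10624.

\bibitem{h96} P.~M.~Hajac, \emph{Strong connections on quantum principal bundles}, Comm. Math. Phys. 182 (1996), 579--617.

\bibitem{hms} P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski, \emph{Quantum real projective space, disc and sphere}, arXiv:math/0009185.

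\bibitem{hms2} P.~M.~Hajac, R.~Matthes, W.~Szyma\'nski, \emph{Graph $C^*$-algebras and $\Z_2$-quotients of quantum spheres}, arXiv:math/0209268.

\bibitem{hl04} E.~Hawkins, G.~Landi, \emph{Fredholm modules for quantum Euclidean spheres}, arXiv:math/0210139.

\bibitem{hs02} J.~H.~Hong, W.~Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Comm. Math. Phys. 232 (2002), 157--188.

\bibitem{jsw95} P.~E.~T.~Jorgensen, L.~M.~Schmitt, R.~F.~Werner, \emph{Positive representations of general commutation relations allowing Wick ordering}, J. Funct. Anal. 134 (1995), 33--99.

\bibitem{kl93} S.~Klimek, A.~Lesniewski, \emph{A two-parameter quantum deformation of the unit disc}, J. Funct. Anal. 115 (1993), 1--23.

\bibitem{m90} G.~J.~Murphy, \emph{$C^*$-Algebras and Operator Theory}, Academic Press, 1990.

\bibitem{p87} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. 14 (1987), 193--202.

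\bibitem{rll00} M.~R{\o}rdam, F.~Larsen, N.~J.~Laustsen, \emph{An Introduction to $K$-Theory for $C^*$-Algebras}, Cambridge University Press, 2000.

\bibitem{s91} A.~J.-L.~Sheu, \emph{Quantization of the Poisson $SU(2)$ and its Poisson homogeneous space -- the 2-sphere}, Comm. Math. Phys. 135 (1991), 217--232.

\end{thebibliography}
\end{document}
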